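\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{emproblem}{Edholm--Mathew Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Kernel zeros on quotients of symmetric domains]
{Bergman Kernel Zeros on Finite Quotients of Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25, 32M15, 30C15}
\keywords{Bergman kernel, Lu Qi-Keng problem, bounded symmetric domain,
finite quotient}

\begin{document}

\begin{abstract}
We study zeros of the Bergman kernel on the quotient of a bounded symmetric
domain by an arbitrary finite group of automorphisms. Among all nontrivial
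quotients of irreducible domains of dimension at least three, exactly one has a
zero-free kernel: the quotient of the ball in $\C^3$ by a reflection of order
two. For reducible domains, a zero-free kernel forces the group to split along
the irreducible factors, the only exception being the symmetrized bidisc. This
solves a problem of Edholm and Mathew for every bounded symmetric domain that
does not have the two-dimensional ball as a factor. We also show that the
quotient of a strongly pseudoconvex domain of dimension at least four by a
finite group with a nonisolated fixed point always has kernel zeros.
\end{abstract}
\maketitle

\section{Introduction}

The Lu Qi-Keng problem asks which domains have a Bergman kernel without zeros;
see Boas~\cite{Boas}. Bounded symmetric domains are the basic examples. By
Bell's formula~\cite{Bell}, the kernel of a finite quotient of such a domain is
governed by a weighted sum of translates of a zero-free kernel, and the terms
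of this sum may cancel.

The outcome is known for a few families. Boas, Fu and Straube~\cite{BFS} found
zeros on certain abelian quotients of the ball, such as
$\{|z_1|+|z_2|+|z_3|<1\}$. The symmetrized bidisc has a zero-free
kernel~\cite{EZ}, whereas the symmetrized polydiscs of higher dimension do
not~\cite{NZ}. Trybu\l a~\cite{Try} found zeros on the tetrablock, and Ghosh
and Zwonek~\cite{GZ} extended this to the two-sheeted quotients of Lie balls of
dimension at least three. The generalized Hartogs triangles of rational
exponent are cyclic quotients of the product of the unit disc $\D$ and the
punctured disc. Their zeros were studied in \cite{Edh,EM,DF}, and Fu~\cite{Fu}
completed the classification for all real exponents. Each of these results
rests on a formula for one particular family of groups. Edholm and
Mathew~\cite[Section~1]{EM} called for a unified approach to the following.

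\begin{emproblem}
When does passing to a quotient of the ball, the polydisc, or another
Lu Qi-Keng domain create zeros of the Bergman kernel?
\end{emproblem}

Let $D$ be a bounded symmetric domain and $G$ a finite group of automorphisms.
We call $(D,G)$ a \emph{Lu Qi-Keng pair} if the Bergman kernel of the regular
part of $D/G$, defined by square-integrable holomorphic forms of top degree,
has no zeros. When $D/G$ is a domain, this is the usual Lu Qi-Keng property. A
\emph{reflection} is a nontrivial element of $G$ that fixes a hypersurface
pointwise, and $\B^n$ is the unit ball of $\C^n$.

\begin{theorem}\label{thm:irr}
Let $D$ be an irreducible bounded symmetric domain of dimension at least three,
and let $G$ be a nontrivial finite group of automorphisms of $D$. Then $(D,G)$
is a Lu Qi-Keng pair if and only if $D=\B^3$ and $G$ is generated by a
reflection of order two.
\end{theorem}

The theorem includes the two exceptional domains, and the quotient is allowed
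to be singular. To treat reducible domains, let $\mu_m$ be the group of $m$th
roots of unity, and let $G(m,1,2)$ be the group generated by $\mu_m\times\mu_m$
and the interchange of the coordinates of $\D^2$. For each $m\ge1$ the quotient
$\D^2/G(m,1,2)$ is the symmetrized bidisc.

\begin{theorem}\label{thm:prod}
A pair $(D,G)$ is Lu Qi-Keng if and only if it is isomorphic to a product of
pairs, each of which is either a Lu Qi-Keng pair with an irreducible domain or
$(\D^2,G(m,1,2))$ for some $m\ge1$.
\end{theorem}

\begin{corollary}\label{cor:class}
Suppose that $\B^2$ is not a factor of $D$. Then $(D,G)$ is a Lu Qi-Keng pair
if and only if it is a product of pairs of the forms
\[
 (D',\{1\}),\qquad(\D,\mu_m),\qquad(\D^2,G(m,1,2)),\qquad(\B^3,\{1,s\}),
\]
where $s$ is a reflection of order two. In that case $D/G$ is a product of
bounded symmetric domains, symmetrized bidiscs, and copies of
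$\{|z_1|^2+|z_2|^2+|z_3|<1\}$. In particular it is smooth.
\end{corollary}

Thus the only Lu Qi-Keng quotients of a polydisc are products of discs and
symmetrized bidiscs. This contains the rational case of Fu's classification,
though not the irrational one. For $\B^2$ we do not obtain a classification.
That domain behaves differently: every cyclic reflection group, and also
$\mu_2\times\mu_2$, gives a zero-free kernel~\cite{BFS}. By
Theorems~\ref{thm:irr} and~\ref{thm:prod} it is the only case left open.

The result for balls carries over to domains that are not symmetric.

\begin{theorem}\label{thm:spc}
Let $\Omega\subset\C^n$, $n\ge4$, be a smoothly bounded strongly pseudoconvex
domain, and let $G$ be a finite group of automorphisms. If a nontrivial element
of $G$ has a nonisolated fixed point, then the Bergman kernel of the regular
part of $\Omega/G$ has zeros.
\end{theorem}

We first show that the Lu Qi-Keng property passes to stabilizers, using
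Hurwitz's theorem as in the method of variation of domains~\cite{Boas}. In tube
type, the kernel on a suitable disc is symmetric about the unit circle, a
symmetry seen in the palindromic polynomials of~\cite{EM}. A residue identity
then forces a zero off the circle. Outside tube type we use the structure of
groups that act freely on spheres. For products, zeros appear where two poles
of the kernel cross on the boundary. The ball $\B^3$ is a borderline case and
needs a separate analysis.

\section{Preliminary Results}

We realize $D$ as the unit ball of a positive Hermitian Jordan triple
$V=\C^n$; the standard facts used below are in \cite{Loos,FK}. A finite group
has a fixed point in $D$, so we may assume that $G$ is linear. It is then
unitary, preserves the triple product, and permutes the irreducible factors.
Let $K$ be the Bergman kernel of $D$, normalized by $K(0,0)=1$.

If $D$ is irreducible, then $K=h^{-p}$, where $h$ is a polynomial in
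$(z,\bar w)$ without zeros on $D\times\overline D$. The genus $p$ equals $2$
for the disc and is an integer at least $3$ otherwise. The minimal tripotents
form a connected real-analytic manifold which spans $V$, and we normalize them
to be unit vectors. The linear part of $h(\cdot,w)$ is $-\ip{\cdot}{w}$. For a
minimal tripotent $e$ and a tripotent $c$ of rank $\rho$,
\begin{equation}\label{eq:h}
 h(z,e)=1-\ip ze,\qquad h(tc,c)=(1-t)^\rho .
\end{equation}

The hyperplane fixed by a reflection is its \emph{mirror}. The pointwise
stabilizer of a mirror $M=\{\lambda_M=0\}$ is cyclic, say of order $e_M$. Put
\[
 J=\prod_M\lambda_M^{e_M-1},\qquad K_G(z,w)=\sum_{g\in G}\det(g)\,K(gz,w).
\]
A point is \emph{free} if its stabilizer is trivial.

\begin{lemma}\label{lem:Q}
We have $K_G(z,w)=J(z)\overline{J(w)}\,Q(z,w)$ with $Q$ holomorphic in
$(z,\bar w)$. The following are equivalent:
\begin{enumerate}
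\item[(a)] $(D,G)$ is a Lu Qi-Keng pair;
\item[(b)] $K_G(z,w)\ne0$ for all free $z,w\in D$;
\item[(c)] $Q$ has no zeros on $D\times\overline D$.
\end{enumerate}
They imply that $J\,dz_1\wedge\dots\wedge dz_n$ is $G$-invariant. In
particular, $\det g=1$ for all $g\in G$ if $G$ contains no reflection.
\end{lemma}

\begin{proof}
Square-integrable holomorphic $n$-forms on the regular part of $D/G$ correspond
to invariant ones on $D$, and the reproducing kernel of the latter is a
positive multiple of $K_G$. Invariant forms are divisible by $J$, which defines
$Q$. Over the regular part, the Jacobian of the quotient map is $J$ times a
unit. Hence (c) implies (a), and (a) implies (b).

Outside a set of codimension two, the stabilizer of a point $z_0$ is trivial or
is the group of a single mirror. For such $z_0$, average over $G$ a polynomial
form that agrees to high order with $\lambda_M^{e_M-1}dz$ (or with $dz$) at
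$z_0$ and vanishes to high order on the rest of the orbit. This gives an
invariant form $f\,dz$ with $(f/J)(z_0)\ne0$, so $Q(z_0,z_0)>0$. Consequently
the zero set of $Q$, which has pure codimension one, has no component on which
$z$ or $w$ is confined to a hypersurface. If (b) holds, it is therefore empty
in $D\times D$. The identity $Q(z,w)=Q(z/\rho,\rho w)$, with $\rho<1$ close to
$1$, gives (c). Finally, the lowest homogeneous term of $K_G$ is then
$Q(0,0)J(z)\overline{J(w)}$, and $\det(g)K_G(gz,w)=K_G(z,w)$.
\end{proof}

\begin{lemma}\label{lem:stab}
If $(D,G)$ is a Lu Qi-Keng pair, then so is $(D,G_v)$ for the stabilizer $G_v$
of any $v\in V$.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the transvections along the geodesic through $0$ with tangent
$v$, and put $g_t=\phi_t^{-1}g\phi_t$. The transformation law gives
\[
 \det\phi_t'(z)\,K_G(\phi_tz,\phi_tw)\,\overline{\det\phi_t'(w)}
 =\sum_{g\in G}\det g_t'(z)\,K(g_tz,w).
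\]
For $g\in G_v$ we have $g_t=g$. For $g\notin G_v$, the geodesics with tangents
$v$ and $gv$ diverge, since the curvature is nonpositive. Thus $g_tz$ tends to
$\partial D$ as $t\to\infty$, and
$|\det g_t'(z)|^2=K(z,z)/K(g_tz,g_tz)\to0$ locally uniformly. Since
$K(\cdot,w)$ is bounded, the sum tends locally uniformly to $K_{G_v}$. On a
compact set of points that are free for $G_v$, the points $\phi_tz$ are free
for $G$ when $t$ is large. As $K_{G_v}\not\equiv0$, Hurwitz's theorem gives
condition (b) for $G_v$.
\end{proof}

For integers $q,m\ge2$ define power series $\Phi_{q,m}$ and $\Psi_{q,m}$ by
\[
 \sum_{\zeta\in\mu_m}(1-\zeta t)^{-q}=m\,\Phi_{q,m}(t^m),\qquad
 \sum_{\zeta\in\mu_m}\zeta(1-\zeta t)^{-q}=m\,t^{m-1}\Psi_{q,m}(t^m).
\]

\begin{lemma}\label{lem:series}
Let $f(u)=\sum_{k\ge0}c_ku^k$ have real coefficients and converge in $\D$, with
$c_0>0$.
\begin{enumerate}
\item[(i)] If $(1-u)^qf$ is a polynomial of degree at most $d$ and
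$c_1>(q+d)c_0$, then $f$ has a zero in $\D$.
\item[(ii)] $\Psi_{q,m}$ has a zero in $\D$ if $q\ge5$, or if $q=4$ and
$m\ge3$.
\item[(iii)] If $q\ge4$, then $\Phi_{q,m}$ takes every complex value in $\D$.
\item[(iv)] Suppose that $c_k=b_kB_k$ for $k\ge1$, where $(B_k)$ is positive,
increasing and log-concave, $|b_1-1|\le\frac14$, and $|b_k-1|\le\frac1{64}$ for
$k\ge2$. If $c_1^2>4c_0c_2$, then $f$ has a zero in $(-1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The reciprocals of the roots of the polynomial have sum $q-c_1/c_0<-d$.

(ii) For $m=2$ and $q\ge5$, solve $(1+t)/(1-t)=e^{2\pi i/q}$. Let $m\ge3$. The
coefficient $c_k=\binom{km+m+q-2}{q-1}$ is a polynomial in $k$ that vanishes at
$k=-1$, so we may take $d=q-2$ in (i). The ratio
$c_1/c_0=\prod_{j=0}^{q-2}(2m+j)/(m+j)$ increases with $m$. At $m=3$ it is
$(q+2)(q+3)(q+4)/60$, which exceeds $2q-2$ for $q\ge5$. For $q=4$ the numerator
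of $\Psi_{4,m}$ is a positive multiple of
\[
 (m+1)(m+2)+4(m^2-1)u+(m-1)(m-2)u^2,
\]
whose value at $u=-1$ is $8-2m^2<0$.

(iii) The function $\Phi_{q,m}$ is a polynomial in $1/(1-u)$, a variable which
maps $\D$ onto a half-plane. If it omitted a value in $\D$, its derivative
would have no zero there, by the Gauss--Lucas theorem. But $\Phi_{q,m}'$ is a
positive multiple of $\Psi_{q+1,m}$.

(iv) Put $r=c_1/(2c_2)<1$. For $k\ge2$ we have
$c_{k+1}r/c_k\le(b_{k+1}/b_k)\,b_1/(2b_2)<1$. The alternating series therefore
gives $f(-r)\le c_0-c_1^2/(4c_2)<0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:irr} for $D\ne\B^3$}

We begin with the identity that settles all domains of tube type. The
cancellation in it resembles the Stieltjes--Calogero relations between zeros of
polynomials.

\begin{lemma}\label{lem:sum}
Let $P_1,\dots,P_k$, $k\ge2$, be nonconstant real polynomials whose product has
only real simple zeros. If $p\ge3$ is an integer and $c_1,\dots,c_k\ne0$, then
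$F=\sum_jc_jP_j^{-p}$ has a nonreal zero.
\end{lemma}

\begin{proof}
Put $L_j=P_j'/P_j$, $L=\sum_jL_j$ and $M_j=L-L_j$. Write $[f]_j$ for the sum of
the residues of $f$ at the zeros of $P_j$. Near such a zero $a$,
\[
 F=c_jP_j^{-p}\bigl(1+O((x-a)^p)\bigr),\qquad F'/F=-pL_j+O((x-a)^2).
\]
Since $L^2F'/F=O(x^{-3})$ at infinity, the residue theorem gives
\[
 \sum_{F(y)=0}L(y)^2=p\sum_j[L^2L_j]_j ,
\]
where zeros are counted with multiplicity. Set
\[
 \sigma=\sum_j[L_jM_j^2]_j=\sum_j\sum_{P_j(a)=0}M_j(a)^2 .
\]
The term belonging to the largest zero of $\prod_jP_j$ is positive, so
$\sigma>0$. The residue theorem also gives $[L_j^3]_j=0$ and
$\sum_j[L^3]_j=0$. Expanding $L^3=(L_j+M_j)^3$, we find that
$\sum_j[L_j^2M_j]_j=-\sigma$. Hence $\sum_j[L^2L_j]_j=-2\sigma+\sigma$, and
\[
 \sum_{F(y)=0}L(y)^2=-p\sigma<0 .
\]
The zeros $y$ cannot all be real.
\end{proof}

The next two lemmas concern a nontrivial finite unitary group $G$ that acts
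freely on $W\setminus\{0\}$, where $W$ is a nonzero Hermitian space. For a unit
vector $v$ put $a_g=\ip{gv}v$.

\begin{lemma}\label{lem:free}
There is a cyclic subgroup $C$, of order $m\ge2$, such that one of the
following holds for every unit eigenvector $v$ of $C$. In each case we list the
cosets $gC\ne C$ on which $a_g$ may be nonzero.
\begin{enumerate}
\item[(F)] There are none.
\item[(T)] There are three, with $|a_g|^2\le\frac13$. Here $m\ge6$ and
$[G:C]\le2m/3$.
\item[(O)] There are four, with $|a_g|^2\le\frac12$. Here $m\ge8$ and
$[G:C]\le3m/4$.
\item[(I)] There are five with $|a_g|^2=(5+\sqrt5)/10$ and five with
$|a_g|^2=(5-\sqrt5)/10$. Here $[G:C]\le12m/5$. Either $m\ge20$, or $m=10$ and
$\sum_{gC}a_g^{10}=0$, the sum being over all cosets.
\end{enumerate}
Except in case \textup{(F)}, the dimension of $W$ is even.
\end{lemma}

\begin{proof}
We use the following facts from \cite[Chapters~5--7]{Wolf}. Every abelian
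subgroup of $G$ is cyclic, every Sylow subgroup is cyclic or generalized
quaternion, and every nontrivial perfect subgroup is isomorphic to
$SL_2(\mathbb F_5)$. The fixed-point-free irreducible representations of $Q_8$
and $SL_2(\mathbb F_5)$ are two-dimensional. The first group has one. The
second has two, exchanged by its outer automorphism.

Let $A$ be a maximal normal abelian subgroup, $\ell$ its order, and $H$ its
centralizer. Then $[G:H]\le\varphi(\ell)$. We shall choose $A\subset C\subset
H$. An eigenvector $v$ of $C$ lies in an eigenspace $W_\chi$ of $A$ with $\chi$
faithful. An element outside $H$ moves $W_\chi$ to a different eigenspace, so
$a_g=0$ for $g\notin H$. If $H=A$, we take $C=A$ and obtain (F).

Otherwise let $N/A\subset H/A$ be a minimal normal subgroup of $G/A$. If it is
abelian, then $N$ is nilpotent of class two, and its nonabelian Sylow subgroup
is $Q_8$. If it is not, then $[N,N]$ is perfect. So $H$ contains a normal
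subgroup $E$ of $G$ isomorphic to $Q_8$ or $SL_2(\mathbb F_5)$. In particular
$\dim W$ is even. The center of $E$ lies in $A$, so $\ell$ is even and
$[G:H]\le\ell/2$. The centralizer of $E$ in $H$ is $A$. Indeed, the same
argument would otherwise give a second such subgroup commuting with $E$, and
two elements of order four would generate a noncyclic abelian group. Thus $H/A$
is a subgroup of $\operatorname{Aut}E$ containing the inner automorphisms.

We identify lines in $\C^2$ with points of the sphere. If $R\in SU(2)$ moves
the point of a unit vector $\xi$ through the angle $\theta$, then
\begin{equation}\label{eq:angle}
 |\ip{R\xi}\xi|^2=(1+\cos\theta)/2 .
\end{equation}

Let $E=Q_8$, so that $\operatorname{Aut}E=S_4$. Then $H/A$ is the four-group,
$A_4$ or $S_4$. The dihedral group of order eight is excluded, because the
preimage of its center would contradict the maximality of $A$. Write
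$W_\chi=\C^2\otimes M$. Each $g\in H$ acts as $R_g\otimes T_g$, where
$R_g\in SU(2)$ induces the corresponding rotation of the octahedron, and $T_g$
is unitary and is scalar for $g\in AE$. Choose $x\in H$ whose image has order
$2$, $3$ or $4$, respectively, and put $C=A\langle x\rangle$. Let $\xi_\pm$ be
unit eigenvectors of $R_x$.

In the first and third cases $T_x^2$ is scalar and $T_x$ is itself scalar in
the first. Comparing eigenvalues shows that $v=\xi_\pm\otimes\mu$. The cosets
of $C$ in $H$ correspond to two antipodal points, or to the vertices of the
octahedron, and \eqref{eq:angle} gives (F), or (O) with $m=4\ell$. In the
second case $v=\xi_+\otimes\mu_++\xi_-\otimes\mu_-$. The vectors $\mu_\pm$ lie
in different eigenspaces of $T_x$ and are therefore orthogonal. Every coset of
$C$ in $H$ has a representative $g\in E$, for which
\[
 a_g=|\mu_+|^2\ip{g\xi_+}{\xi_+}+|\mu_-|^2\ip{g\xi_-}{\xi_-}.
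\]
Applying \eqref{eq:angle} to a tetrahedron gives (T) with $m=3\ell$.

Let $E=SL_2(\mathbb F_5)$, so that $[H:AE]\le2$. Take $x\in E$ of order $10$
and $C=A\langle x\rangle$, of order $m=5\ell$. The eigenvalues of $x$ in the
two representations of $E$ are different. So $v=\xi\otimes\mu$ lies in one
isotypic component, and $a_g=0$ for $g\notin AE$. The twelve cosets of $C$ in
$AE$ correspond to the vertices of an icosahedron, which gives the values in
(I). If $m=10$, then $AE=E$, and $\sum a_g^{10}=0$ because the binary
icosahedral group has no invariant of degree $10$.
\end{proof}

\begin{lemma}\label{lem:Fv}
If $q\ge5$ is an integer and $v$ is as in Lemma~\ref{lem:free}, then
$F(t)=\sum_{g\in G}(1-ta_g)^{-q}$ has a zero in $\D$.
\end{lemma}

\begin{proof}
In case (F), $F(t)=m\Phi_{q,m}(t^m)+|G|-m$, and Lemma~\ref{lem:series}(iii)
applies. In general, with $u=t^m$,
\begin{equation}\label{eq:F}
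 \frac{F(t)}m=\sum_{k\ge0}b_kB_ku^k,\qquad
 B_k=\binom{km+q-1}{q-1},\quad b_k=\sum_{gC}a_g^{km},\quad b_0=[G:C].
\end{equation}
The $b_k$ are real because $a_{g^{-1}}=\overline{a_g}$. Passing from $q$ to
$q+1$ multiplies $B_k$ by $1+km/q$. Hence $B_1^2/B_2$ and $B_2^3/B_3^2$
increase with $q$, and it suffices to bound them at $q=5$. This gives
\begin{equation}\label{eq:beta}
 \frac{B_1^2}{B_2}\ge
 \frac{(m+1)(m+2)(m+3)^2(m+4)^2}{96(2m+1)(2m+3)}>\frac{(m+3)^2(m+4)^2}{384}.
\end{equation}

In case (T), $|b_1-1|\le\frac19$ and $|b_k-1|\le\frac1{243}$ for $k\ge2$. In
case (O), and in case (I) with $m\ge20$, the corresponding bounds are $\frac14$
and $\frac1{64}$. So $4b_0b_2/b_1^2$ is less than $3.4m$, $5.5m$ and $18m$,
respectively. The right side of \eqref{eq:beta} is larger than these for
$m\ge6$, $m\ge8$ and $m\ge20$, respectively. Thus Lemma~\ref{lem:series}(iv)
applies.

It remains to treat (I) with $m=10$, where $b_0\le24$ and $b_1=0$. The ten
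listed numbers $|a_g|^{10}$ have sum $1$, so $b_1=0$ forces
$a_g^{10}=-|a_g|^{10}$ for each of them. Therefore
\begin{equation}\label{eq:ico}
 b_1=0,\qquad b_2>1.19,\qquad|b_k|<1.05\quad(k\ge3).
\end{equation}
Put $r=B_2/(4B_3)$. By log-concavity, $\sum_{k\ge3}|b_k|B_kr^k\le0.35B_2r^2$.
Also $B_2r^2\ge10626^3/(16\cdot46376^2)>34$. Since $(1.19-0.35)\cdot34>24$, the
term $k=2$ dominates the others on $|u|=r$, and Rouch\'e's theorem gives a
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr} for $D\ne\B^3$]
Suppose that $(D,G)$ is a Lu Qi-Keng pair with $G\ne\{1\}$, and choose $G$ of
least order.

\emph{There are no reflections.} Otherwise Lemma~\ref{lem:stab} shows that $G$
is the cyclic group of a mirror, of order $m$ say. The line orthogonal to the
mirror is an eigenspace, hence a subtriple, so it is spanned by a tripotent $c$
of some rank $\rho$. If $D$ is a ball, then $p\ge5$. If $D$ has higher rank,
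then $\rho\ge2$. Indeed, for minimal $c$ there is an $x$ in the Peirce space
$V_1(c)$ with $0\ne\{x,c,x\}\in V_0(c)$. Both $x$ and $\{x,c,x\}$ lie in the
mirror, although $gc=\zeta c$ implies $g\{x,c,x\}=\bar\zeta\{x,c,x\}$. So
$p\rho\ge5$ in all cases. By \eqref{eq:h},
$K_G(tc,c)=mt^{m-1}\Psi_{p\rho,m}(t^m)$, and Lemma~\ref{lem:series}(ii)
contradicts Lemma~\ref{lem:Q}(c).

It follows that $\det g=1$ on $G$ and that $K_G$ has no zeros on
$D\times\overline D$.

\emph{Domains of tube type.} Let $r$ be the rank, $\Delta$ the Jordan
determinant, and $\Sigma$ the Shilov boundary. The polynomial $\Delta$ is
irreducible of degree $r$, it has modulus one on $\Sigma$, and $\Sigma$ is
Zariski dense in $V$. Moreover,
\[
 h(z,w)=\frac{\Delta(w-z)}{\Delta(w)}\quad(w\in\Sigma),\qquad
 \Delta(gz)^p=(\det g)^2\Delta(z)^p .
\]
Choose a free $w\in\Sigma$. The irreducible polynomials $h(z,g^{-1}w)$,
$g\in G$, have constant term $1$ and different linear parts. Their product is
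thus reduced, and a generic line through the origin meets its zero set
transversally. So we can choose $u\in\Sigma$ such that
\[
 h(tgu,w)=\prod_{j=1}^r(1-t\lambda_{g,j})
\]
with all the $\lambda_{g,j}$ distinct. We have $|\lambda_{g,j}|\le1$ and
$\prod_j\lambda_{g,j}=\Delta(gu)/\Delta(w)$. Hence $|\lambda_{g,j}|=1$, and
$(\prod_j\lambda_{g,j})^p$ does not depend on $g$.

Substitute $t=\omega(x-i)/(x+i)$, where $|\omega|=1$ and no
$\omega\lambda_{g,j}$ equals $1$. Then
\[
 K_G(tu,w)=(x+i)^{rp}\sum_{g\in G}c_gP_g(x)^{-p},\qquad
 c_g=\prod_j(1-\omega\lambda_{g,j})^{-p},
\]
where the $P_g$ are monic and their product has real simple zeros. Since
$(1-\mu)^2=-\mu|1-\mu|^2$ for $|\mu|=1$, the numbers $c_g^2$ all have the same
argument. So the sum is a constant multiple of a real rational function. By
Lemma~\ref{lem:sum} it has a pair of conjugate nonreal zeros. The one in the
upper half-plane corresponds to $|t|<1$, a contradiction.

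\emph{The other domains.} These are the domains of $r\times r'$ matrices with
$r<r'$, the domains of skew-symmetric matrices of odd size, and the exceptional
domain of dimension $16$. As $\B^2$ and $\B^3$ are excluded, $p\ge5$. In each
case the linear automorphism group is connected and the root system is simply
laced. Thus, for any maximal torus, $V$ has a basis of eigenvectors (the root
vectors) that are minimal tripotents.

Let $W$ be the orthogonal complement of the fixed space of $G$. By minimality
and Lemma~\ref{lem:stab}, $G$ acts freely on $W\setminus\{0\}$. The cyclic
group $C$ of Lemma~\ref{lem:free} lies in a maximal torus. So some minimal
tripotent $v$ is an eigenvector of $C$ with nontrivial character, and then
$v\in W$. By \eqref{eq:h}, $K_G(tv,v)=\sum_g(1-ta_g)^{-p}$. This has a zero in
$\D$ by Lemma~\ref{lem:Fv}, again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:irr} for $D=\B^3$}

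Here $K(z,w)=(1-\ip zw)^{-4}$. For $G=\{1,s\}$ with
$s=\operatorname{diag}(1,1,-1)$, put $x=z_3\bar w_3$ and
$y=1-z_1\bar w_1-z_2\bar w_2$. Then $|x|<|y|$, and
\[
 K_G=\frac{8xy(x^2+y^2)}{(y^2-x^2)^4}
\]
vanishes only when $x=0$. So this pair is Lu Qi-Keng. Its kernel does vanish at
the boundary points with $x=\pm iy$, and the next lemma shows that additional
group elements can push these zeros inside. Define
\[
 \tau(a)=\frac{\bar a(1-a)-5(1-|a|^2)}{(1-a)^6}\qquad(|a|\le1,\ a\ne1).
\]
Then
\begin{equation}\label{eq:tau}
 \tau(a)=-\frac{5+4a}{(1-a)^5}<0\quad\text{for real }a,\qquad
 |\tau(a)|\le\frac{|1-a|+5}{|1-a|^6}.
\end{equation}

\begin{lemma}\label{lem:kappa}
Let $G\subset U(2)$ act on the first two coordinates of $\B^3$, with
$\det g=\pm1$ for all $g$. Put $G^+=G\cap SU(2)$, let $v\in\C^2$ be a unit
vector on a mirror, and set
\[
 \kappa=\sum_{g\in G^+\setminus\{1\}}\tau(a_g),\qquad a_g=\ip{gv}v .
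\]
If $\kappa<0$, then $(\B^3,G)$ is not a Lu Qi-Keng pair.
\end{lemma}

\begin{proof}
We may assume that $v=(1,0)$, with stabilizer $\{1,s\}$,
$s=\operatorname{diag}(1,-1)$. On $z_3=w_3=0$ we have, for any $g\in U(2)$,
\begin{equation}\label{eq:der}
 \frac14\,\frac{\partial^2K(gz,w)}{\partial z_2\,\partial\bar w_2}
 \bigg|_{z=tv,\,w=v}
 =\frac{g_{22}}{(1-tg_{11})^5}+\frac{5t\,g_{12}g_{21}}{(1-tg_{11})^6}.
\end{equation}
At $t=1$ this equals $\tau(a_g)$ for $g\in G^+\setminus\{1\}$. The sum of the
terms of $K_G$ with $g\notin\{1,s\}$ is holomorphic near $(v,v)$ and odd in
both $z_2$ and $\bar w_2$. Its mixed derivative at $(v,v)$ is $8\kappa$, which
is real. Take $z=(\sqrt{1-\varepsilon^2},\varepsilon t)$ and
$w=(\sqrt{1-\varepsilon^2},\varepsilon)$. Uniformly for $t$ near $i$,
\[
 K_G(z,w)=8\varepsilon^{-8}t\left(\frac{1+t^2}{(1-t^2)^4}
 +\varepsilon^{10}\bigl(\kappa+O(\varepsilon^2)\bigr)\right).
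\]
So there is a zero with $t^2=-1-16\kappa\varepsilon^{10}+o(\varepsilon^{10})$.
If $\kappa<0$, then $|t|<1$ and $z\in\B^3$. For small $\varepsilon>0$ neither
$z$ nor $w$ lies on a mirror, and Lemma~\ref{lem:Q}(c) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr} for $D=\B^3$]
We prove necessity by induction on $|G|$. By Lemma~\ref{lem:stab}, every
stabilizer other than $G$ is trivial or is generated by a reflection of order
two. Let $W$ be the orthogonal complement of the fixed space. If $\dim W=1$,
Lemma~\ref{lem:series}(ii) gives $|G|=2$. We assume that $\dim W\ge2$ and
derive a contradiction. All reflections now have order two. Let $N$ be the
number of mirrors, and write $2T$, $2O$, $2I$ for the binary tetrahedral,
octahedral and icosahedral groups.

\emph{Case 1: $N=0$.} Then $G$ acts freely on $W\setminus\{0\}$ with
determinant one, and $K_G(tv,v)$ is given by \eqref{eq:F} with $q=4$. In case
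(F) it has a zero by Lemma~\ref{lem:series}(iii). Otherwise $\dim W=2$, and $G$
is $2T$, $2O$ or $2I$, with $m=6,8,10$ and $b_0=4,6,12$. Write $c_k=b_kB_k$.

For $2T$ we have $c_1>74.6$, $c_2<457$, $c_3>1329$ and $c_4<2926$. At $u=-0.12$
the series alternates with decreasing tail, and its first five terms have sum
less than $-0.06$. For $2O$, the four listed cosets have $a_g^8=\frac1{16}$.
Thus $c_1=165\cdot\frac54$ and $c_2=969\cdot\frac{65}{64}$, and
Lemma~\ref{lem:series}(iv) applies. For $2I$ we use \eqref{eq:ico} with
$B_2=1771$, $B_3=5456$, $B_4=12341$. On $|u|=0.15$ the term $k=2$ has modulus
greater than $47$, and the other moduli have sum less than $42$. In each case
there is a zero.

\emph{Case 2: $N=1$.} Let the mirror be $M=\{z_3=0\}$. The group $\overline G$
induced on $M$ is nontrivial and acts freely on $(M\cap W)\setminus\{0\}$.
Invariance of $z_3\,dz$ gives $g_{33}\det g=1$. Differentiating $K_G$ in $z_3$
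and $\bar w_3$, we see that $Q$ restricts on $M\times M$ to
$8\sum_{g\in\overline G}(1-\ip{gz}w)^{-5}$. This has a zero by
Lemma~\ref{lem:Fv}.

\emph{Case 3: $N\ge2$.} Two mirrors meet in a line, whose stabilizer must be
$G$. So $G\subset U(2)$, and we restrict to $z_3=w_3=0$. Let $v=(1,0)$, and let
the stabilizer of the line $\C v$ act on it through $\mu_m$. We use the
following consequence of Lemma~\ref{lem:Q}. If $v$ lies on no mirror, then
$K_G(tv,v)$ is $t^N$ times a function of $u=t^m$ without zeros in $\D$, and
$g_{11}^N\det g=1$ on that stabilizer. If $v$ lies on a mirror, the sum of
\eqref{eq:der} over $G$, weighted by $\det g$, is $t^{N-1}$ times such a
function, and $g_{11}^{N-1}g_{22}\det g=1$ on that stabilizer. We call this
function of $u$ the \emph{axis function} and consider it up to a constant
factor.

\emph{Case 3a: $G$ permutes the two coordinate axes.} Let $A$ be the diagonal
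subgroup. Suppose first that no reflection is antidiagonal. Then the mirrors
are the two axes, $m$ is even, and an antidiagonal $g\in G$ satisfies
$g_{12}g_{21}\det g=1$. The axis function is
\[
 5\delta+\sum_{j\ge0}\binom{jm+5}4u^j,
\]
where $\delta=0$ if $G=A$ and $\delta=1$ otherwise. If $\delta=1$, the square
of an antidiagonal element is $\pm i$, so $m\ge4$. For $m=2$ the axis function
is therefore $\Psi_{5,2}$. For $m\ge4$ we have $c_1/c_0\ge126/10$, and
Lemma~\ref{lem:series}(i) applies with $q=d=5$. Either way there is a zero.

Suppose next that there are antidiagonal reflections. Their number is
$k=|A\cap SU(2)|$, which divides $m$. Either the axes are not mirrors and
$N=k$, or both are mirrors, $k$ is even and $N=k+2$. If $m\ge2k$, the
antidiagonal elements could contribute only to a power of $t$ that does not
occur. The axis function is then
\[
 \sum_{j\ge0}\binom{k+jm+3}3u^j\qquad\text{or}\qquad
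 \sum_{j\ge0}\binom{k+jm+5}4u^j .
\]
As $k\ge2$, the ratio $c_1/c_0$ is at least $84/10>7$ or $330/35>9$.
Lemma~\ref{lem:series}(i) gives a zero.

If $m=k$, all determinants are $\pm1$. We apply Lemma~\ref{lem:kappa} on the
mirror of an antidiagonal reflection. The diagonal elements of $G^+$ have
$a_g=\cos(2\pi j/k)$, so $\kappa<0$ if the axes are not mirrors. Otherwise
$G^+$ has $k$ further elements, with $a_g=i\sin(2\pi j/k)$ and
$|\tau(a_g)|\le6$. For $k=2$ these $a_g$ are zero. For $k=4$ the only nonreal
values are $\pm i$, and $\tau(i)+\tau(-i)=-\frac14$. For $k\ge6$,
\[
 \kappa\le-14\bigl(1-\cos(2\pi/k)\bigr)^{-5}+6k\le-14(k^2/20)^5+6k .
\]
Thus $\kappa<0$ in every case.

\emph{Case 3b: the image of $G$ in $SO(3)$ is $A_4$, $S_4$ or $A_5$.} Then
$[G,G]$ is $Q_8$, $2T$ or $2I$. A reflection has the form $i\sigma$, where
$\sigma\in SU(2)$ induces the half-turn about its mirror. So the mirrors are
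the $6$ vertices of an octahedron, its $12$ edge midpoints, both of these sets,
or the $30$ edge midpoints of an icosahedron. The number $\ell$ of scalars in
$G$ is even, and it divides $N+2$ because $J\,dz$ is invariant. If $N\ne12$,
some $\sigma$ lies in $[G,G]$, so $4\mid\ell$. This leaves ten pairs
$(N,\ell)$.

For $(6,4)$, $(12,2)$, $(18,4)$ and $(30,4)$ we use Lemma~\ref{lem:kappa}. In
the last three cases $G$ is generated by its reflections and scalars, so all
determinants are $\pm1$, and $G^+$ is $2T$, $2O$, $2I$. In the first case
$J=z_1z_2(z_1^4-z_2^4)$, which is invariant under $2T$ and changes sign under
$2O\setminus2T$. An element $\lambda g\in G$ with $g\in2O\setminus2T$ would
have $\lambda^8=-1$ and $\lambda^2\in G$, contrary to $\ell=4$. For $g\in2T$ we
have $\lambda^8=1$ and $\lambda^3\in G$. So $G=\mu_4\cdot2T$ and $G^+=2T$.

Regard $G^+$ as a group of unit quaternions. Then $\operatorname{Re}a_g$ is the
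real part of $g$, and $\operatorname{Im}a_g$ is its component along the axis of
the mirror. We take an edge midpoint as the mirror except when $N=6$. The
bounds \eqref{eq:tau} give the following.
\begin{itemize}
\item $(6,4)$: eight elements have $a_g=(1\pm i)/2$ and
$\operatorname{Re}\tau=-4$. Eight have $a_g=(-1\pm i)/2$ and $|\tau|<1$. The
rest, with $a_g\in\{0,-1,\pm i\}$, have negative sum.
\item $(12,2)$: four elements have $a_g=\frac12$ and $\tau=-224$. The other
$19$ have $|1-a_g|\ge\sqrt3/2$ and $|\tau|<14$.
\item $(18,4)$: two elements have $a_g=1/\sqrt2$ and $\tau<-3600$. Four have
$a_g=1/\sqrt2\pm i/2$ and $|\tau|<150$. The other $41$ have
$\operatorname{Re}\tau<14$, as in the previous case.
\item $(30,4)$: four elements have $a_g=\cos(\pi/5)$ and $\tau<-32000$. Four
have $|1-a_g|>0.36$ and $|\tau|<2500$. The other $111$ have
$|1-a_g|\ge\frac12$ and $|\tau|\le352$.
\end{itemize}
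In all four cases $\kappa<0$.

For the remaining six pairs we take $v$ on a rotation axis of order $\nu$ that
is not a mirror. Then $m=\nu\ell$, and we put $\alpha=(N+2)/m$.
\[
\begin{array}{c|cccccc}
(N,\ell)&(6,8)&(12,14)&(18,20)&(30,8)&(30,16)&(30,32)\\\hline
\nu&3&4&3&5&5&5\\
\alpha&1/3&1/4&1/3&4/5&2/5&1/5
\end{array}
\]
Let $C$ be the stabilizer of $\C v$. The axis function is
\[
 \sum_{k\ge0}b_k\left((k+\alpha)^3-\frac{k+\alpha}{m^2}\right)u^k,\qquad
 b_k=\sum_{gC}\det(g)\,a_g^{N+km}.
\]
Its coefficients are real, and it is positive at $u=0$. If every $b_k$ were
$1$, its value at $u=-\frac13$ would be
\[
 \frac34\alpha^3-\frac9{16}\alpha^2-\frac9{32}\alpha+\frac3{128}
 -\frac{12\alpha-3}{16m^2},
\]
which is less than $-0.049$ in all six cases. By \eqref{eq:angle}, the nonzero
values of $|a_g|^2$ on the cosets $gC\ne C$ are at most three each of $\frac23$
and $\frac13$ for $\nu=3$, four of $\frac12$ for $\nu=4$, and five each of
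$(5\pm\sqrt5)/10$ for $\nu=5$. Hence $|b_0-1|$ is at most $1$, $\frac1{16}$,
$0.08$, $0.04$ for $N=6,12,18,30$, while $|b_1-1|<0.007$ and
$|b_k-1|<10^{-4}$ for $k\ge2$. For $N=30$ one has even $|b_1-1|<10^{-4}$. It
follows that
\[
 \sum_{k\ge0}|b_k-1|(k+\alpha)^3\,3^{-k}<0.045 .
\]
So the axis function is negative at $-\frac13$ and has a zero in $\D$. This
contradiction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:prod} and Corollary~\ref{cor:class}}

The local form of two crossing poles is handled by a Newton polygon argument of
the kind used for stable polynomials.

\begin{lemma}\label{lem:cross}
Let $p,p'\ge2$ be integers, and let $A(x)$, $B(y)$, $R(x,y)$ be holomorphic
near the origin with $A,B\not\equiv0$. Then
\[
 f(x,y)=x^{-p}B(y)+y^{-p'}A(x)+R(x,y)
\]
has zeros arbitrarily close to $(0,0)$ with $|1-x|<1$ and $|1-y|<1$.
\end{lemma}

\begin{proof}
Write $x^pf/B=1+\sum c_{jk}x^jy^{-k}$. Here $j\ge2$, the index $k$ is bounded
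above, and $c_{jk}\ne0$ for some $k>0$. Let $\mu>0$ be the least value of $j/k$
over the nonzero terms with $k>0$. Put $x=\varepsilon e^{i\theta}$ and
$y=\eta x^\mu$. As $\varepsilon\to0$, the function $x^pf/B$ tends, locally
uniformly in $\eta\ne0$, to the nonconstant function
\[
 E(\eta)=1+\sum_{k>0}c_{\mu k,k}\,\eta^{-k}.
\]
If the coefficient of $\eta^{-1}$ is nonzero, then $\mu\ge2$. Otherwise the
zeros of $E$ have sum zero, so one of them has nonnegative real part. In both
cases $E$ has a zero $\eta_0$ with $|\arg\eta_0|<(1+\mu)\pi/2$. Choose
$|\theta|<\pi/2$ with $|\arg\eta_0+\mu\theta|<\pi/2$, and apply Hurwitz's
theorem in $\eta$.
\end{proof}

Write $D=\prod_iD_i$ and $V=\bigoplus_iV_i$, with $D_i$ irreducible of genus
$p_i$. Let $N_i\subset G$ be the subgroup acting as the identity on $V_i$. It
is the stabilizer of a generic vector of $V_i$. So if $(D,G)$ is a Lu Qi-Keng
pair, then so are $(D,N_i)$ and $(\prod_{l\ne i}D_l,N_i)$.

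\begin{lemma}\label{lem:split}
Let $(D,G)$ be a Lu Qi-Keng pair, $\gamma\in G$, and $i\ne j$.
\begin{enumerate}
\item[(i)] If $\gamma V_j=V_j$, some element of $N_i$ agrees with $\gamma$ on
$V_j$.
\item[(ii)] If $\gamma V_i=V_j$, then $D_i$ and $D_j$ are discs, and $G$
contains a reflection that exchanges them and fixes the other factors
pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We list the components in $V_i$ and $V_j$ first. The remaining components
$z'',w''$ are interior points. All parameters range over connected
real-analytic manifolds, so finitely many proper analytic conditions can be
avoided simultaneously. By \eqref{eq:h}, two minimal tripotents satisfy
$h(e,e')=0$ only when $e=e'$.

(i) For minimal tripotents $e\in V_i$ and $e'\in V_j$, put
\[
 z=((1-x)e,(1-y)e',z''),\qquad w=(e,\gamma e',w'').
\]
For generic parameters, $w$ lies on no mirror, and neither does $z$ when $x,y$
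are small. The term $K(gz,w)$ is singular at $x=y=0$ only if $ge$ or $ge'$
equals $e$ or $\gamma e'$. Generically this means $g\in N_i$ or
$g\in\gamma N_j$. Suppose that these two sets are disjoint. Their contributions
to $K_G(z,w)$ are
\[
 K_{N_i}(z,w)=x^{-p_i}B(y),\qquad
 \det(\gamma)K_{N_j}(z,\gamma^{-1}w)=y^{-p_j}A(x),
\]
with $A,B$ holomorphic at $0$. Neither vanishes identically, by
Lemma~\ref{lem:Q}(c) for $N_i$ and $N_j$. Lemma~\ref{lem:cross} now contradicts
Lemma~\ref{lem:Q}(c) for $G$. Hence $N_i\cap\gamma N_j\ne\varnothing$.

(ii) Put
\[
 z=((1-x)e,(1-y)\gamma e,z''),\qquad w=(e,w_j,w''),
\]
with $w_j\in D_j$. For generic parameters, $w$ lies on no mirror and the
singular terms belong to the disjoint cosets $N_i$ and $N_i\gamma^{-1}$. They
contribute
\[
 K_{N_i}(z,w)=x^{-p_i}B(y),\qquad
 \det(\gamma)^{-1}K_{N_i}(\gamma^{-1}z,w)=y^{-p_i}A(x).
\]
If $(e,\gamma e,z'')$ could be chosen off the mirrors, we would reach a
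contradiction as in (i). So one mirror contains all these points. Its
reflection fixes pointwise the graph of $\gamma|_{V_i}$ and the other factors.
It permutes the factors and is not the identity, so it exchanges $V_i$ and
$V_j$. Its fixed space then has codimension $\dim V_i$, whence $\dim V_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
The kernel of a product of pairs is the product of their kernels, and the
symmetrized bidisc has a zero-free kernel~\cite{EZ}. This proves sufficiency.

Let $(D,G)$ be a Lu Qi-Keng pair. We claim that if $\gamma\in G$ preserves
$V_j$, then $G$ contains the map that agrees with $\gamma$ on $V_j$ and with
the identity on the other factors. This is trivial for one factor. Otherwise
choose $i\ne j$. By Lemma~\ref{lem:split}(i) we may assume $\gamma\in N_i$, and
the claim follows by induction, applied to $(\prod_{l\ne i}D_l,N_i)$.

Next, no orbit of $G$ on the set of factors has three elements or more. If one
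did, Lemma~\ref{lem:split}(ii) would give two reflections that, after rotating
the coordinates, generate the permutation group $S_3$ on three discs. The
stabilizer of $(1,1,1,v'')$, for generic $v''$ in the other factors, is exactly
this $S_3$. By Lemma~\ref{lem:stab} the symmetrized tridisc would have a
zero-free kernel, contrary to the theorem of Nikolov and Zwonek~\cite{NZ}.

So each orbit is a single factor, or a pair of discs exchanged by a reflection
in $G$. Every element of $G$ is a product of such reflections and an element
preserving all factors. By the claim, $G$ is the direct product of its
restrictions to the orbits. On a pair of discs the restriction is generated by
the reflection and $\mu_m\times\mu_m$ for some $m$, so it is conjugate to
$G(m,1,2)$. Each factor of a Lu Qi-Keng product is Lu Qi-Keng.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
The irreducible domains of dimension at most two are $\D$ and $\B^2$. A finite
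group of automorphisms of $\D$ is conjugate to some $\mu_m$, and its quotient
is a disc. Now combine Theorems~\ref{thm:irr} and~\ref{thm:prod}.
\end{proof}

\section{Proof of Theorem~\ref{thm:spc}}

\begin{proof}[Proof of Theorem~\ref{thm:spc}]
By Fefferman's theorem~\cite{Fef}, $G$ acts smoothly on $\overline\Omega$. An
analytic set of positive dimension in $\Omega$ accumulates at the boundary, so
some $\zeta\in\partial\Omega$ has a nontrivial stabilizer $P$. Choose
holomorphic coordinates $(z_1,z')$ centered at $\zeta$ in which the dilations
$\psi_\varepsilon(z)=(\varepsilon z_1,\varepsilon^{1/2}z')$ rescale $\Omega$ to
the Siegel domain $S=\{\operatorname{Re}z_1>|z'|^2\}$ as $\varepsilon\to0$.

For $g\in P$, the differential $g'(\zeta)$ preserves $\{z_1=0\}$. By Taylor's
formula, $\psi_\varepsilon^{-1}g\psi_\varepsilon$ converges locally uniformly
on $S$ to a map
\[
 \hat g(z)=(az_1+q(z'),Uz'),
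\]
with $q$ quadratic and $U$ linear. The assignment $g\mapsto\hat g$ is a
homomorphism into $\operatorname{Aut}S$. If $\hat g$ is the identity, then
$g'(\zeta)$ is unipotent and of finite order, so it is the identity. Since $g$
has finite order, $g$ is then the identity. Thus $\hat P$ is nontrivial.

The expansion of Boutet de Monvel and Sj\"ostrand~\cite{BS} near
$(\zeta,\zeta)$ shows that
$\varepsilon^{n+1}K_\Omega(\psi_\varepsilon z,\psi_\varepsilon w)\to K_S(z,w)$
locally uniformly. For $g\notin P$, the function $K_\Omega(gz,w)$ is bounded
near $(\zeta,\zeta)$, by Kerzman's theorem~\cite{Ker}. So
$\sum_{g\in G}\det g'(z)K_\Omega(gz,w)$, rescaled in the same way, converges to
the corresponding sum for $(S,\hat P)$. If the quotient of $\Omega$ had a
zero-free kernel, Hurwitz's theorem would give condition (b) of
Lemma~\ref{lem:Q} for $(S,\hat P)$. Since $S$ is biholomorphic to $\B^n$ and
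$n\ge4$, this contradicts Theorem~\ref{thm:irr}.
\end{proof}

\end{document}
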